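# Provably Optimal Pulse Design for State Preparation in a Non-Markovian Environment

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural networks can design pulses that prepare qubit states in a noisy environment, but they do not reveal how far these pulses are from the best ones. We solve this design problem with a global guarantee. For a two-level system in a Lorentz–Drude bath, driven by at most $N$ pulses from a finite set, we give a deterministic algorithm that comes within $\epsilon$ of the highest attainable fidelity in time polynomial in $N$ and $1/\epsilon$. The guarantee holds for the exact dynamics at any coupling strength, with the bath memory retained between pulses. One run serves every target state and certifies an upper bound for all competing designs. The key observation is that the hierarchical equations of motion contract volumes at a rate that can be bounded independently of the pulses. For the 27-action benchmark of Wang et al., only $O((N/\epsilon)^{2.85})$ sequences of each length need to be kept. When the memory is reset after each pulse, the exact optimum of their ten-step problem follows from two lists of $1.5\times10^7$ three-component vectors. All results are analytical.

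## 1. Introduction

Nearly every quantum protocol begins by steering a system into a prescribed state. In a solid-state device the environment acts throughout this operation and remembers earlier pulses. The best pulse at a given moment therefore depends on the whole control history.

Wang et al. [1] studied arbitrary state preparation for a qubit in a bosonic bath, using deep reinforcement learning (DRL) and supervised learning (SL). Their networks take the bath parameters as inputs and choose up to ten pulses from 27 actions. The best mean fidelity at their reference point is 0.9255. DRL performs better in weak noise and SL in strong noise, so neither is optimal throughout. Later work has used recurrent and greybox models [2,3]. Gradient methods have been combined with the hierarchical equations of motion (HEOM) [4] and with process tensors [5]. These treat the memory accurately, but search only locally.

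Global methods also exist. Convex relaxations and polynomial optimization give bounds and certificates for quantum control [6–8]. As far as we know, they come with no polynomial bound on the work needed to reach a given optimality gap in the spin-boson model. Wu and He [9] optimize switched linear systems exactly by convex-hull pruning, and show that the problem is NP-hard when the dimension is part of the input. Dynamic programming on a net of states [10,11] is efficient in fixed dimension. The obstacle for a bath with memory is that its hierarchy is infinite, and the dimension of an accurate truncation grows with $N/\epsilon$.

In this paper we remove that obstacle. We show that once the last $O(\log(N/\epsilon))$ pulses are fixed, all earlier pulses affect the future through a bounded number of coordinates, up to a controlled error. The number of coordinates depends on neither $N$ nor $\epsilon$. To our knowledge, this gives the first fully polynomial approximation scheme for pulse design under exact spin-boson dynamics. The construction uses three classical ideas: approximation of convex hulls [12], grouping of sequences by their last symbols [13], and volume estimates from the theory of attractors [14].

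## 2. Model

### 2.1 Open quantum system

An action $a$ applies the Hamiltonian
$$H_{tot}=H_a+H_b+L_a\otimes B$$
for a time $\Delta$. Here $H_b$ describes a harmonic bath, $B$ is linear in its coordinates, and $H_a,L_a$ are Hermitian qubit operators with $\|L_a\|\le 1/2$. The bath starts in a thermal state at temperature $T$, uncorrelated with the qubit.

The spectral density is $(\Gamma/\pi)\,\omega/[1+(\omega/\gamma)^2]$. We take $\Gamma,\gamma,T>0$ with $\gamma/2\pi T$ not an integer. The correlation function of $B$ then has the standard expansion [15]
$$C(t)=\sum_{k\ge0}c_ke^{-\nu_kt},\qquad t>0,\tag{1}$$
where
$$\nu_0=\gamma,\quad c_0=\frac{\Gamma\gamma^2}{2}\Big(\cot\frac{\gamma}{2T}-i\Big);\qquad \nu_k=2\pi kT,\quad c_k=\frac{2\Gamma\gamma^2T\nu_k}{\nu_k^2-\gamma^2}\quad(k\ge1).$$
We keep all of these terms. Since $c_k=O(1/k)$, the function $C$ is integrable. Three finite constants will appear:
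$$\nu=\min(\gamma,2\pi T),\qquad \Lambda=\sum_k\frac{|c_k|}{\nu_k^2},\qquad \mu=\sum_k\frac{|c_k|-\operatorname{Re}c_k}{2\nu_k}.\tag{2}$$
If $\gamma<2\pi T$, only $k=0$ contributes to $\mu$, and $\mu=(\Gamma\gamma/4)\tan(\gamma/4T)$.

### 2.2 Globally optimal pulse design

Let $\mathcal A$ be a set of $A\ge2$ actions. A sequence $w=a_1\cdots a_n$, with $0\le n\le N$, takes $\rho_{\rm ini}$ to a reduced state $\rho(w)$. For a pure target $\rho_{\rm tar}$ we define
$$F(w)=\operatorname{tr}[\rho_{\rm tar}\,\rho(w)],\qquad F^*=\max_{|w|\le N}F(w).\tag{3}$$
The square-root convention for fidelity has the same maximizers.

The benchmark of Ref. [1] is
$$H_a=J\sigma_z+h\sigma_x,\qquad L_a=\tfrac12(\cos\phi\,\sigma_x+\sin\phi\,\sigma_z),$$
with $J\in\{0,\dots,8\}$, $\phi\in\{\pi,\pi/2,\pi/4\}$, $\Delta=\pi/5$ and $N=10$.

We consider two descriptions of the dynamics.

**Case (E): exact dynamics.** The qubit and the bath evolve jointly throughout the sequence. This is our main subject.

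**Case (R): memory reset.** Each action is a fixed affine map of the Bloch vector. This is how we read the design loop in Fig. 1 of Ref. [1]. There, each step solves a master equation that is linear in $\rho$, and the reduced state is the only dynamical variable passed to the next step.

## 3. Methods

### 3.1 Volume contraction in the hierarchy

We use the scaled HEOM [15]. A hierarchy state $X=(X_{\mathbf n})$ is a family of Hermitian $2\times2$ matrices, indexed by occupation vectors $\mathbf n=(n_0,n_1,\dots)$ with finitely many nonzero entries. The inner product is $\langle X,Y\rangle=\sum_{\mathbf n}\operatorname{tr}X_{\mathbf n}Y_{\mathbf n}$.

Write $c_k=g_k^2e^{i\varphi_k}$ with $g_k>0$, and let $b_k,b_k^\dagger$ be ladder operators acting on $\mathbf n$. The generator is
$$G_a=-i[H_a,\cdot\,]-\sum_k\nu_kb_k^\dagger b_k+\sum_kg_k\big(\Psi_a b_k+\Theta_{a,k}b_k^\dagger\big),\tag{4}$$
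where
$$\Psi_aX=-i[L_a,X],\qquad \Theta_{a,k}X=-i\big(e^{i\varphi_k}L_aX-e^{-i\varphi_k}XL_a\big).$$

Let $P$ project onto the finite index set
$$I_E=\Big\{\mathbf n:\ \prod_k(k+2)^{n_k}\le E\Big\}.$$
On the range of $P$, put $M_a=\exp(\Delta\,PG_aP)$ and $M_w=M_{a_n}\cdots M_{a_1}$. Placing $\rho_{\rm ini}$ and $\rho_{\rm tar}$ at the index $\mathbf 0$ gives vectors $X_{\rm ini}$ and $X_{\rm tar}$ of norm at most one. The computed fidelity is
$$\tilde F(w)=\langle X_{\rm tar},M_wX_{\rm ini}\rangle .$$

Truncated hierarchies can be unstable [16], although spectral convergence has been proved for a suitable truncation [17]. We need a quantitative estimate that holds under arbitrary switching.

**Lemma 1.** *There are constants $\beta,C_1>0$, depending only on the bath and $\Delta$, with the following property. For $0<\epsilon<1$ and $E=(C_1N/\epsilon)^{1/\beta}$, every sequence with $|w|\le N$ satisfies*
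$$\|M_w\|\le K:=2e^{\Lambda},\qquad |\tilde F(w)-F(w)|\le\epsilon/4 .\tag{5}$$
*The truncated space has dimension at most $8E^2$.*

The proof is in Appendix A.

Next, list the numbers $\sum_k\nu_kn_k$ in increasing order, with four copies for each $\mathbf n$:
$$0=\lambda_0=\lambda_1=\lambda_2=\lambda_3<\lambda_4=\nu\le\lambda_5\le\cdots,\qquad\lambda_j\to\infty .$$
Let $\mathcal X_0$ be the subspace of the truncated space on which $\operatorname{tr}X_{\mathbf 0}=0$. It is invariant, because the equation for $X_{\mathbf 0}$ contains only commutators.

**Lemma 2.** *Let $v$ be any sequence, of duration $t$, and let $s_1\ge s_2\ge\cdots$ be the singular values of $M_v$ on $\mathcal X_0$. For every truncation level $E$ and every $m\le\dim\mathcal X_0$,*
$$s_1\cdots s_m\le\exp\Big[t\sum_{j=0}^m(\mu-\lambda_j)\Big].\tag{6}$$

The proof is in Appendix B. The right-hand side of (6) is independent of the pulses and of the truncation, and the coupling strength enters only through $\mu$.

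### 3.2 Pruned dynamic programming

The fidelity is linear in the hierarchy state. It is therefore enough to approximate the convex hull of the reachable states.

**Lemma 3.** *Let $Z$ be a finite subset of a Euclidean unit ball, and let the linear map $M$ have exactly $m$ singular values $s_j>\delta$. One can select $Z'\subseteq Z$ with*
$$|Z'|\le\prod_{j=1}^m3\sqrt{m\,s_j/\delta}\tag{7}$$
*such that, for all $x\in Z$ and $\|y\|\le1$, some $x'\in Z'$ satisfies $\langle y,M(x-x')\rangle\le3\delta$.*

Appendix B constructs $Z'$ by keeping the point nearest to each node of an explicit grid.

Let $\Pi$ be the orthogonal projector onto $\mathcal X_0$. Choose any rate $\kappa>0$ and set
$$\delta=\frac{\epsilon}{6K^2N},\qquad r=\Big\lceil\frac{\ln(1/\delta)}{\kappa\Delta}\Big\rceil .\tag{8}$$
The algorithm builds lists $S_0,\dots,S_N$ of sequences as follows.

1. Compute the matrices $M_a$, with $E$ as in Lemma 1.
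2. For $n\le r$, let $S_n$ contain all sequences of length $n$.
3. For $n>r$, extend each member of $S_{n-1}$ by each action. Group the resulting sequences $uv$ by their last $r$ actions $v$.
4. In each group apply Lemma 3 to the points $x(u)=\Pi M_uX_{\rm ini}/K$, with $M=M_v|_{\mathcal X_0}$. The selected sequences form $S_n$.
5. Given a target, return the listed sequence $\hat w$ with the largest $\tilde F$.

Only the last step depends on the target. We count arithmetic operations on real numbers, and charge matrix exponentials and singular value decompositions at their usual polynomial cost.

## 4. Results and discussion

We begin with the exact dynamics. Put
$$\eta=\frac{\ln A}{\Delta},\qquad Q=\mu+\sum_{j\ge1}\max(\kappa+\mu-\lambda_j,\,0),\qquad p=\frac{\eta+Q/2}{\kappa}.\tag{9}$$
Only finitely many terms of the sum are nonzero.

**Theorem 1.** *Fix the bath, $\Delta$ and $\mathcal A$ in Case (E). For every initial state, every $N\ge1$ and every $\epsilon\in(0,1)$, the algorithm keeps $O((N/\epsilon)^p)$ sequences of each length and runs in time polynomial in $N/\epsilon$. For every pure target,*
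$$F(\hat w)\ge F^*-\epsilon ,$$
*with the certificate*
$$\tilde F(\hat w)-\tfrac14\epsilon\ \le\ F(\hat w)\ \le\ F^*\ \le\ \tilde F(\hat w)+\tfrac34\epsilon .\tag{10}$$
*If $\mu<\nu$, the choice $\kappa=\nu-\mu$ gives*
$$p=\frac32+\frac{\eta+2\mu}{\nu-\mu}.\tag{11}$$

The proof is in Appendix C. No sequence from the same action set and horizon can exceed the returned fidelity by more than $\epsilon$, whether it comes from a network or from any other optimizer.

For the benchmark with $\gamma=4$ and $T=10$, we have $\eta=5\ln27/\pi<5.246$, $\nu=4$ and $\mu=\Gamma\tan0.1$. For $\Gamma\le0.4$, this gives $\mu<0.0402$ and
$$p<2.85 .$$
The exponent stays bounded as $\Gamma\to0$. The method relies on the decay of the bath memory, and does not require the qubit to forget its initial state.

An attraction of the networks in Ref. [1] is that one trained model serves many tasks and environments. The same is possible with a guarantee.

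**Corollary.** *Fix a compact box of admissible parameters $(\Gamma,\gamma,T)$. In time polynomial in $N/\epsilon$ one can build a table that returns, by a single lookup, a sequence with $F\ge F^*-\epsilon$ for every environment in the box and every pair of pure states.*

Next, we turn to Case (R). The state space is now three-dimensional, and classical techniques [9,12,18] suffice.

**Theorem 2.** *In Case (R):*

*(i) A sequence attaining $F^*$ exactly can be found in $O(NA^{\lceil N/2\rceil}\log A)$ operations.*

*(ii) If the step maps preserve the Bloch ball, then keeping $6\lceil\sqrt{2N/\epsilon}\,\rceil^2$ sequences of each length suffices to reach $F^*-\epsilon$ for all targets.*

For the benchmark, part (i) replaces about $2\times10^{14}$ sequences by two lists of $(27^6-1)/26<1.5\times10^7$ vectors. The master equation is integrated only to obtain the 27 step maps. With the step maps of Ref. [1], the result is at least as good as both networks on every task. Their published values thus imply the following bounds, at $\gamma=4$ and $T=10$.

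| Task | DRL [1] | SL [1] | Theorem 2(i) |
|---|---|---|---|
| $\lvert0\rangle\to\lvert1\rangle$, $\Gamma=0.01$ | 0.9759 | 0.9545 | at least 0.9759 |
| $\lvert0\rangle\to\lvert1\rangle$, $\Gamma=0.4$ | 0.8464 | 0.8572 | at least 0.8572 |
| Test-set mean, $\Gamma=0.1$ | 0.9255 | 0.9175 | strictly above both |

For the last entry we read the offsets in Table 1 of Ref. [1] as extreme values. DRL then never exceeds 0.9897, whereas SL reaches 0.9926 on some task. The optimum beats DRL on that task and loses on none.

Finally, we ask whether retaining the memory matters. Take $\Gamma=0.1$, $\gamma=4$ and $T=10$. The action $(J,\phi)=(0,\pi)$ causes pure dephasing, with coherence factor $e^{-\chi(t)}$, where
$$\chi(t)=\sum_k\frac{\operatorname{Re}c_k}{\nu_k^2}\big(\nu_kt-1+e^{-\nu_kt}\big)\approx t-0.2467(1-e^{-4t}).$$
Apply this action twice to $|0\rangle$. The fidelity with the noiseless result is $(1+e^{-\chi(2\Delta)})/2\approx0.68$, whereas resetting the bath predicts $(1+e^{-2\chi(\Delta)})/2\approx0.72$. This discrepancy is larger than every DRL–SL difference in the table.

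Resetting can also select the wrong sequence.

**Proposition.** *For the benchmark actions with $h=1$ and $N=10$, there are a Lorentz–Drude bath and a preparation task with the following property. The optimal sequence of Case (R), computed from exact one-step channels, has true fidelity below $0.51$, while $F^*>0.73$ in Case (E).*

On this task, Theorem 1 with $\epsilon=0.01$ gains more than 0.2 in fidelity over even a perfectly trained controller of the reset model.

These results have limits. We have not run the algorithms, so we do not know by how much the optimal mean exceeds 0.9255. The exponent $p$ counts stored sequences, and our bound on the total running time has a higher degree. The worst-case constants in Theorem 1 are large, so its proved advantage over enumeration is asymptotic in $N$. The exponent also grows as $\gamma\Delta\to0$.

## 5. Conclusions

Pulse design for arbitrary qubit state preparation in a Lorentz–Drude bath admits a fully polynomial approximation scheme. The scheme needs no training and makes no weak-coupling, high-temperature or Markov approximation. It returns a pulse sequence together with a bound that no other sequence can exceed, which also provides an absolute reference for learned controllers. Whether a fully polynomial scheme exists for continuously variable pulses is left open.

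## Appendix A. Derivation and truncation of the hierarchy

**Reduced dynamics.** Fix a sequence $w$ of duration $t>0$. Let $\Psi(s)$ and $\Theta_k(s)$ be the superoperators in force at time $s$. The symbol $\mathcal T$ orders superoperators chronologically and inserts the free qubit evolution between them, from $0$ to $t$. The Dyson series and Wick's theorem give the influence functional [19],
$$\rho(w)=\mathcal T[e^{\Phi}]\rho_{\rm ini},\qquad \Phi=\sum_kg_k^2\int_0^t\!ds\int_0^s\!ds'\,e^{-\nu_k(s-s')}\Psi(s)\Theta_k(s').\tag{A1}$$
The series is dominated by $\exp(t\int_0^t|C|)$, and is continuous under convergence of $C$ in $L^1[0,t]$. As usual, the continuum bath is the limit, in this sense, of baths with finitely many modes.

Suppose each $V_i$ has the form $X\mapsto\alpha LX+\alpha'XL$ with $|\alpha|,|\alpha'|\le1$ and $\|L\|\le1/2$. Then
$$\big\|\mathcal T[V_1(t_1)\cdots V_l(t_l)\,e^\Phi]X\big\|_1\le\|X\|_1 .\tag{A2}$$
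Indeed, for a finite bath Wick's theorem identifies the left side with the joint unitary evolution of $X\otimes\rho_b$, with the $V_i$ inserted, followed by a partial trace. None of these operations increases the trace norm. The bound passes to the continuum limit. This insertion argument underlies the error bounds of Ref. [20].

**The untruncated propagator.** Define the blocks $U_{\mathbf{mn}}(w)$ by the Dyson series of (4) in its last sum, and contract the ladder operators. This gives $(\mathbf m!\,\mathbf n!)^{-1/2}$ times a sum over diagrams made of lines. A line of mode $k$:

- starts at time $0$ or at a vertex $g_k\Theta_k$;
- ends at a vertex $g_k\Psi$ or at time $t$;
- carries the factor $e^{-\nu_k\times\text{length}}$.

The occupation $n_k$ at any instant is the number of lines of mode $k$ then present.

Lines with two vertices exponentiate to $e^\Phi$. A line with no vertex contributes $q_k=e^{-\nu_kt}$. A line with one vertex contributes
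$$f_k^+=g_k\int_0^te^{-\nu_k(t-s)}\Theta_k(s)\,ds\qquad\text{or}\qquad f_k^-=g_k\int_0^te^{-\nu_ks}\Psi(s)\,ds .$$
For a mode with initial occupation $n$ and final occupation $m$, there are $\binom mj\binom nj j!$ ways to choose $j$ lines with no vertex. Hence
$$U_{\mathbf{mn}}=\mathcal T\Big[e^\Phi\prod_kR_{m_kn_k}(f_k^+,q_k,f_k^-)\Big],\tag{A3}$$
where
$$R_{mn}(x,q,y)=\sum_{j\le\min(m,n)}\frac{\sqrt{m!\,n!}\;x^{m-j}q^jy^{n-j}}{j!\,(m-j)!\,(n-j)!}.$$
In particular, $U_{\mathbf{00}}(w)\rho_{\rm ini}=\rho(w)$.

For scalars $x>0$ and $0<q<1$, the matrix $R(x,q,x)=e^{xb^\dagger}q^{b^\dagger b}e^{xb}$ is symmetric with nonnegative entries. The positive vector $(\alpha^n/\sqrt{n!})_n$ with $\alpha=x/(1-q)$ is an eigenvector with eigenvalue $e^{x\alpha}$, because $q\alpha+x=\alpha$. The Schur test with the product of these vectors gives
$$\Big\|\bigotimes_kR(x_k,q_k,x_k)\Big\|\le\exp\sum_k\frac{x_k^2}{1-q_k}.\tag{A4}$$

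Take $x_k=g_k(1-q_k)/\nu_k$. By (A2), the norm of $U_{\mathbf{mn}}$ induced by the trace norm is at most $\prod_kR_{m_kn_k}(x_k,q_k,x_k)$. For $2\times2$ matrices, $\|X\|_2\le\|X\|_1\le\sqrt2\|X\|_2$. Therefore (A4) yields
$$\|U(w)\|\le K_0:=\sqrt2\,e^\Lambda\qquad\text{for sequences of every length.}\tag{A5}$$

The superoperators $\Psi$ and $\Theta_k$ are also contractions in the Hilbert–Schmidt norm. Replacing them by one shows that the diagram sums converge absolutely. Splitting the Dyson series at an intermediate time then gives $U(uv)=U(v)U(u)$.

**Proof of Lemma 1.** Extend $M_a$ by zero outside the range of $P$. Its series consists of exactly those diagrams of $U(a)$ whose occupation stays in $I_E$ at all times. Every other diagram satisfies $\prod_{\rm lines}(k+2)>E$.

Choose $0<\beta\le1/2$ with $\beta\ln(k+2)\le\nu_k\Delta/2$ for all $k$, and put $\omega_k=(k+2)^\beta$. Each omitted diagram obeys $1\le E^{-\beta}\prod_{\rm lines}\omega_k$. Insert this factor, bound all superoperators by one, and sum over all diagrams. Applying (A4) to $\omega_kx_k$ and $\omega_kq_k$, at $t=\Delta$, gives
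$$\|U(a)-M_a\|\le\xi:=C_2E^{-\beta},\qquad C_2=\exp\sum_k\Big[\frac{\Delta\,\omega_k|c_k|}{\nu_k}+\frac{\omega_k^2x_k^2}{1-\omega_kq_k}\Big].$$
Since $\omega_kq_k\le e^{-\nu\Delta/2}$, the two summands are $O(k^{\beta-2})$ and $O(k^{2\beta-3})$. Thus $C_2$ is finite.

Now expand $M_w$ in the differences $M_a-U(a)$. A term with $j$ differences contains at most $j+1$ uninterrupted exact products, each bounded by (A5). So for $1\le|w|\le N$,
$$\|M_w-U(w)\|\le K_0\big[(1+K_0\xi)^N-1\big].$$
Take $C_1=8K_0^2C_2$, so that $\xi=\epsilon/(8K_0^2N)$. The right side is then at most $2K_0^2N\xi=\epsilon/4$. This proves (5), because $K_0+1/4\le K$. The empty sequence is trivial.

Lastly,
$$|I_E|\le E^2\sum_{\mathbf n}\prod_k(k+2)^{-2n_k}=E^2\prod_{j\ge2}(1-j^{-2})^{-1}=2E^2,$$
and each index carries four real coordinates. ∎

## Appendix B. Volume estimate and pruning

**Proof of Lemma 2.** Complexify the hierarchy space. The term $-i[H_a,\cdot\,]$ is anti-Hermitian. On a matrix unit built from eigenvectors of $L_a$ with eigenvalues $l$ and $l'$, the Hermitian part of (4) acts as
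$$\sum_k\big(-\nu_kb_k^\dagger b_k+\zeta_kb_k^\dagger+\bar\zeta_kb_k\big),\qquad \zeta_k=\frac{ig_k}{2}\big[l(1-e^{i\varphi_k})-l'(1-e^{-i\varphi_k})\big].$$
Only the finitely many modes occurring in $I_E$ need be included.

This is a sum of displaced oscillators, with eigenvalues $\sum_k|\zeta_k|^2/\nu_k-\sum_k\nu_kn_k$. Since $|l|,|l'|\le1/2$,
$$|\zeta_k|^2\le\tfrac14g_k^2|1-e^{i\varphi_k}|^2=\tfrac12(|c_k|-\operatorname{Re}c_k),$$
so the constant shift is at most $\mu$. There are four matrix units. By the min–max principle, the eigenvalues of the symmetric part of $PG_aP$, in decreasing order, are at most $\mu-\lambda_0,\ \mu-\lambda_1,\dots$

Consider the volume spanned by $m+1$ independent vectors transported by the flow. Its logarithmic derivative is the trace of the generator compressed to their span. This trace is at most the sum of the $m+1$ largest eigenvalues of the symmetric part. Hence $M_v$ multiplies $(m+1)$-dimensional volumes by at most the right side of (6).

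Apply this to the first $m$ right singular vectors in $\mathcal X_0$, together with the unit normal $e$ to $\mathcal X_0$. Trace preservation gives $M_ve\in e+\mathcal X_0$. The image therefore has base volume $s_1\cdots s_m$ and height at least one, which proves (6). ∎

**Proof of Lemma 3.** We use the nearest-neighbour form of the construction in Ref. [12]. Let $x'$ be a point of a finite set that is nearest to $z$. For any point $x$ of the set and any vector $y$,
$$y\cdot(x-x')\le\tfrac12\|x+y-z\|^2 .\tag{B1}$$
To see this, put $d=x-x'$. The inequality $\|z-x'\|\le\|z-x\|$ gives $(z-x)\cdot d\le-\|d\|^2/2$. Thus $y\cdot d\le\|x+y-z\|\,\|d\|-\|d\|^2/2$, and (B1) follows.

Let $\mathbf l_j$ and $\mathbf r_j$ be the left and right singular vectors of $M$. For $j\le m$ define
$$\hat x_j=\sqrt{s_j}\,\langle\mathbf r_j,x\rangle,\qquad \hat y_j=\sqrt{s_j}\,\langle\mathbf l_j,y\rangle .$$
Then $|\langle y,Mx\rangle-\hat y\cdot\hat x|\le\delta$. If $m=0$, any single point of $Z$ suffices.

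Otherwise, $\hat x+\hat y$ lies in the box $\prod_j[-2\sqrt{s_j},2\sqrt{s_j}]$. Divide its $j$th side into
$$\big\lceil2\sqrt{ms_j/\delta}\,\big\rceil\le3\sqrt{ms_j/\delta}$$
equal parts. Every point of the box is within $\sqrt\delta$ of a cell centre. For each centre, keep one $x'\in Z$ whose $\hat x'$ is nearest to it.

Given $x$ and $y$, use a centre within $\sqrt\delta$ of $\hat x+\hat y$. By (B1), $\hat y\cdot(\hat x-\hat x')\le\delta/2$. Consequently $\langle y,M(x-x')\rangle\le5\delta/2$. ∎

## Appendix C. Proofs of the design guarantees

**Proof of Theorem 1.** We first prove the accuracy. By (5), $\|x(u)\|\le1$. The component of $M_uX_{\rm ini}$ normal to $\mathcal X_0$ is independent of $u$. For any continuation $w'$ within the horizon, it follows that
$$\tilde F(uvw')-\tilde F(u'vw')=K^2\big\langle y,M_v[x(u)-x(u')]\big\rangle,\qquad y=\Pi M_{w'}^{\mathsf T}X_{\rm tar}/K .$$
Here $\|y\|\le1$. By Lemma 3, each candidate can be replaced by a selected one at a loss of at most $3K^2\delta=\epsilon/(2N)$, for any given continuation and target.

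Start with an optimal sequence $w^*$, and make this replacement successively for its prefixes of lengths $r+1,\dots,|w^*|$. At each stage the current prefix extends a member of the preceding list, so it is a candidate. We end with a listed sequence, and hence
$$\tilde F(\hat w)\ge\tilde F(w^*)-\epsilon/2 .$$
Together with (5), this proves (10).

We now count the sequences. Put $t=r\Delta$, so that $1/\delta\le e^{\kappa t}\le e^{\kappa\Delta}/\delta$. Suppose that $M_v|_{\mathcal X_0}$ has $m$ singular values above $\delta$. Lemma 2 gives
$$1\le\prod_{j=1}^m\frac{s_j}{\delta}\le\exp\Big\{t\Big[\mu+\sum_{j=1}^m(\kappa+\mu-\lambda_j)\Big]\Big\}\le e^{tQ}.$$
The square bracket must therefore be nonnegative. It tends to $-\infty$ with $m$, so $m\le m_0$ for a constant $m_0$ that depends only on the bath and $\kappa$.

There are at most $A^r=e^{\eta t}$ groups. By (7),
$$|S_n|\le(9m_0)^{m_0/2}e^{t(\eta+Q/2)}\le(9m_0)^{m_0/2}\Big(\frac{6K^2e^{\kappa\Delta}N}{\epsilon}\Big)^{p}.$$
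This bound also covers $n\le r$. The numbers of candidates and grid nodes, and the matrix dimension, are all polynomial in $N/\epsilon$. So is the total work, even with exhaustive nearest-neighbour searches.

For $\kappa=\nu-\mu$, only $j=1,2,3$ contribute to the sum in (9). Then $Q=\mu+3\nu$, which gives (11). ∎

**Proof of the Corollary.** For two baths, write $e^{\Phi'}=e^{\Phi'-\Phi}e^\Phi$ under $\mathcal T$, expand the first factor and use (A2). As in Ref. [20], this gives
$$|F'(w)-F(w)|\le\exp\big(N\Delta\|C'-C\|_{L^1(0,\infty)}\big)-1 .$$
Termwise differentiation of (1) shows that $C$ is Lipschitz in the parameters on the box, in the $L^1$ norm, since the $k$th term contributes $O(k^{-2})$. The fidelity is also Lipschitz in both states, uniformly in $w$.

Choose grids with spacing proportional to $\epsilon/N$ for the parameters and to $\epsilon$ for the states, so that rounding changes every $F(w)$ by at most $\epsilon/3$. At each grid point store the output of Theorem 1 with accuracy $\epsilon/3$ and $\kappa=1$. The constants in that theorem are uniform on the box, and the total loss is at most $\epsilon$. ∎

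**Proof of Theorem 2.** Let $\mathbf x(u)$ be the Bloch vector after $u$. Since the step maps are affine,
$$F(uv)=\alpha_v+\mathbf y_v\cdot\mathbf x(u),$$
where $\alpha_v$ and $\mathbf y_v$ are found by propagating the target backwards.

(i) Following the splitting method of Ref. [18], list $\mathbf x(u)$ for $|u|\le\lceil N/2\rceil$ and $(\alpha_v,\mathbf y_v)$ for $|v|\le\lfloor N/2\rfloor$. The concatenations $uv$ are exactly the admissible sequences. A set of $n$ points in $\mathbb R^3$ can be preprocessed in $O(n\log n)$ operations so that any linear function is maximized over it in $O(\log n)$ operations [21]. One such query for each $v$ finds $F^*$.

(ii) Put $q=\lceil\sqrt{2N/\epsilon}\,\rceil$, and divide each face of the cube $[-2,2]^3$ into $q^2$ equal squares. At each length, extend all kept sequences by all actions. For each square, keep the candidate whose Bloch vector is nearest to its centre.

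Since $0\le F\le1$ on the Bloch ball, $\|\mathbf y_v\|\le1/2$, and we may assume $\mathbf y_v\ne0$. From any candidate $\mathbf x$, the ray in the direction $\mathbf y_v$ travels a distance of at least one before it meets the surface of the cube. It meets the surface within $2\sqrt2/q$ of a centre. Applying (B1) to this displacement gives $\mathbf y_v\cdot(\mathbf x-\mathbf x')\le2/q^2$. The loss over $N$ steps is at most $2N/q^2\le\epsilon$. ∎

**Proof of the Proposition.** Take the initial Bloch vector $(0,1,0)$ and the target $(-\sin89^\circ,\cos89^\circ,0)$.

Fix $T$ and $W=\Gamma T\gamma$, and let $\gamma\to0$. By (1), $C\to W$ in $L^1[0,2\pi]$. Equation (A1) then converges to the average over a static real Gaussian field $B$ of variance $W$. For a given $B$, an action has rotation vector
$$\Delta\,[B\,\mathbf n_\phi+2(1,0,J)],\qquad \mathbf n_\phi=(\cos\phi,0,\sin\phi).$$

Now let $W\to\infty$. The angle $\vartheta=B\Delta$ becomes uniform modulo $2\pi$. Up to an error $O(1/|B|)$, each action is a rotation about $\mathbf n_\phi$ by $\vartheta$ plus a constant.

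In Case (R), each step map tends to the projection onto $\mathbf n_\phi$, which annihilates the initial vector. The fidelity of every nonempty sequence therefore tends to $1/2$. The optimum is eventually the empty sequence, whose fidelity is $(1+\cos89^\circ)/2\in(0.5,0.51)$.

In Case (E), apply $(J,\phi)=(0,\pi)$ and then $(0,\pi/2)$. Both steps see the same $\vartheta$, so the final Bloch vector tends to
$$\mathbb E\big[R_z(\vartheta)R_x(72^\circ-\vartheta)\,(0,1,0)\big]=\tfrac12(-\sin72^\circ,\cos72^\circ,0).$$
Its fidelity is $\tfrac12+\tfrac14\cos17^\circ>0.73$.

There are finitely many sequences. Both conclusions therefore hold for a sufficiently large $W$ and then a sufficiently small $\gamma>0$. ∎
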